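# Polynomial Time Robust Estimation of Vector Autoregressive Models without Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional Gaussian vector autoregression is observed along one trajectory of length $n$. An adversary who sees the whole path replaces the observations at a random fraction $\varepsilon$ of the times by arbitrary vectors. We construct polynomial time estimators of the transition matrix $A$ and the innovation covariance whose errors, in normalized Frobenius norms, are $O\{\varepsilon\log(1/\varepsilon)\}$ with a universal constant. The result holds for every $A$ with spectral radius at most $1+1/n$, once $n$ exceeds a fixed polynomial in $d$ and $1/\varepsilon$. Neither the error nor the sample size depends on a mixing time, on the norm of $A$ or on its Jordan structure. The main step recovers the uncontaminated sample Gram matrix, to dimension-free relative error, and applies to general non-explosive state-space models. We show that the error bound is optimal up to the logarithmic factor, and that it would require exponentially many observations if the adversary could also choose the times.

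## 1. Introduction

Isolated recording errors are common in time series, and they are especially harmful to autoregressions because every observation serves as both a response and a regressor. Robust methods for this problem have a long history in low dimensions (Fox, 1972; Denby and Martin, 1979; Muler et al., 2009). Such errors are also known to distort inference on unit roots and cointegration (Franses and Haldrup, 1994).

We study the model
$$X_t=AX_{t-1}+\eta_t\qquad(t=1,\ldots,n),\qquad X_0=0,\tag{1.1}$$
where the $\eta_t\in\mathbb R^d$ are independent $N(0,\Sigma)$ vectors, and both $A$ and $\Sigma\succ0$ are unknown. Each time $t\geq 1$ is placed in an unobserved set $S$ with probability $\varepsilon$, independently of everything else. An adversary sees $S$ and the entire trajectory, and reports $\widetilde X_1,\ldots,\widetilde X_n$, subject only to $\widetilde X_t=X_t$ for $t\notin S$. This is the contamination model used by Chen et al. (2022) for Kalman filtering with known parameters.

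Two special cases are well understood. For independent Gaussian data, polynomial time estimators tolerate a constant fraction of outliers in any dimension (Lai et al., 2016), and attain the dimension-free error $O\{\varepsilon\log(1/\varepsilon)\}$ for the covariance matrix (Diakonikolas et al., 2019; Cheng et al., 2019). Without outliers, least squares learns (1.1) with no mixing assumption (Simchowitz et al., 2018; Zheng and Cheng, 2021).

Much less is known when outliers and dependence occur together. Bhatia et al. (2016) treated stable univariate series, and Kim and Lavaei (2026) treated attacks on the innovations of a stable system whose states are observed exactly. Kanakeri and Mitra (2025) allowed a fraction of many independent trajectories to be corrupted, and posed the single-trajectory problem, especially without stability, as open. The closest result is due to Ruwanpathirana and Tyagi (2026). For a strictly stable $A$ with $k$ nonzero entries, they obtained a Frobenius error of order $(k/n)^{1/2}+(d\varepsilon)^{1/2}$, up to logarithmic and stability factors. Their sample size condition forces $\varepsilon\lesssim k^{-2}(\sum_j\|A^j\|_2)^{-4}$, and they left a linear dependence on $\varepsilon$ as an open problem.

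A rapidly mixing series can be thinned to a nearly independent sample. With unit roots this is impossible, and the sample Gram matrix does not concentrate. Moreover, clean observations can look like outliers. For a Jordan block of size $d$ at one, the last $O(n/d)$ observations carry most of the energy in some directions. The dimension-free moment bounds on which efficient robust estimators rely are then false.

In this paper we give a polynomial time estimator with error $O\{\varepsilon\log(1/\varepsilon)\}$ for all $A$ with spectral radius $\rho(A)\le1+1/n$, and all $\varepsilon$ below a universal constant. To our knowledge, no efficient estimator with a dimension-free guarantee was known in the presence of unit roots. The proof rests on a structural fact: the whitened outer products of the trajectory have bounded variance in every direction once a small, unknown set of Fourier frequencies is removed. We estimate these frequencies and downweight outliers alternately, requiring the weights to be nearly uncorrelated with every nonconstant sinusoid. Our result has two limitations relative to that of Ruwanpathirana and Tyagi (2026). We need a much larger sample, namely a polynomial of high degree in $d$ and $1/\varepsilon$. We also need the outlying times to be random or pseudorandom; §4 shows that some such condition is necessary.

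Throughout, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. Matrices form a Euclidean space under the Frobenius inner product. For a sequence $Y=(Y_t)_{t=1}^n$ in a Euclidean space, we write
$$\mathbb E_nY=\frac1n\sum_{t=1}^nY_t,\qquad \|Y\|_{\rm op}=\sup_{|v|=1}\big(\mathbb E_n\langle v,Y\rangle^2\big)^{1/2}.$$
Its Fourier coefficients are $Y^\#(j)=\mathbb E_n(Y_te^{-2\pi ijt/n})$ for $j\in\mathbb Z/n\mathbb Z$, and $\|Y\|_W=\sum_j|Y^\#(j)|$. All frequency sets $\Omega$ satisfy $\Omega=-\Omega$, and $P_\Omega$ sets the coefficients outside $\Omega$ to zero. Products of sequences are taken termwise. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, are universal. Running times refer to real arithmetic. We treat semidefinite programs as solved exactly, since an additive error of $1/n$ in their objectives changes only constants.

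## 2. Robust estimation of a Gram matrix

### 2.1. Problem formulation

This section is deterministic. Let $Z_1,\ldots,Z_n\in\mathbb R^q$ have Gram matrix $G=\mathbb E_nZZ^\top\succ0$. We observe a corrupted sequence $\widetilde Z$ and wish to recover $G$. The following notion is a weighted form of Fourier uniformity from additive combinatorics (Tao and Vu, 2006).

**Definition 1.** Let $\mathcal A(\varepsilon,\gamma)$ be the set of all $a\in[0,1]^n$ such that $\mathbb E_na\le\varepsilon$ and $|a^\#(j)|\le\gamma$ for every $j\ne0$.

This set is convex and invariant under cyclic shifts. Expanding a real sequence $x$ in its Fourier series gives
$$\mathbb E_n\,ax^2\le\varepsilon\,\mathbb E_nx^2+\gamma\|x\|_W^2\qquad\{a\in\mathcal A(\varepsilon,\gamma)\}.\tag{2.1}$$
Thus these weights cannot capture much of the energy of a sequence with few frequencies, however concentrated in time that sequence is. The idea of requiring the weights to imitate a property of random outlier locations comes from Chen et al. (2022). Their constraint involves the true dynamics, whereas Definition 1 does not.

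**Assumption 1.** We have $\widetilde Z_t=Z_t$ outside a set $S$ with $1_S\in\mathcal A(\varepsilon,\gamma)$.

**Assumption 2.** Let $Y_t=G^{-1/2}Z_tZ_t^\top G^{-1/2}$. There is a set $\Omega_0$ of at most $s$ frequencies such that $\|Y-P_{\Omega_0}Y\|_{\rm op}\le\sigma$, where $s,\sigma\ge1$.

**Assumption 3.** We have $e^{-L}I\preceq G\preceq e^LI$.

The numbers $\varepsilon,\gamma,s,L$ are known, while $S$ and $\Omega_0$ are not.

### 2.2. General upper bound

Let $r=\lceil\log_2n\rceil+1$. The following subroutine takes a matrix $M\succ0$ as input. Set $\widetilde Y_t=M^{-1/2}\widetilde Z_t\widetilde Z_t^\top M^{-1/2}$, $V=0$ and $\Omega=\{0\}$, and make $r$ passes through three operations.

1. Choose $a\in\mathcal A(\varepsilon,\gamma)$ minimizing $\|(1-a)^{1/2}(\widetilde Y-V)\|_{\rm op}$, and call the minimum $\widehat\lambda$.
2. Put $Y'=V+(1-a)(\widetilde Y-V)$.
3. Add to $\Omega$ every $j$ with $\|(Y'-V)^\#(j)\|_F>(\varepsilon/s)^{1/2}\widehat\lambda$, and replace $V$ by $P_\Omega Y'$.

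The subroutine returns the last $a$, the sequence $\widehat V_t=M^{1/2}V_tM^{1/2}$, and $\widehat G=\mathbb E_n\widehat V$. The squared objective in the first operation is the largest eigenvalue of a matrix that is affine in $a$, so this operation is a semidefinite program.

**Algorithm 1.** Start from $M=e^LI$. Repeat $\lceil3L\rceil$ times: call the subroutine and replace $M$ by $\widehat G+M/4$. Call the subroutine once more and return its output.

The use of outer products with a shrinking upper bound $M$ follows Cheng et al. (2019). The third operation resembles iterative hard thresholding (Blumensath and Davies, 2009). Scalar Fourier-sparse signals with randomly placed outliers were studied by Chen and De (2020).

**Theorem 1.** *Suppose that Assumptions 1–3 hold, $\varepsilon\le(72\sigma)^{-2}$ and $\gamma\le\varepsilon^2/(3rsq^2)$. Then the output of Algorithm 1 satisfies*
$$\|G^{-1/2}\widehat GG^{-1/2}-I\|_F\le54\sigma\varepsilon^{1/2},\tag{2.2}$$
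$$\big\|(1-a)^{1/2}(G^{-1/2}\widetilde Z\widetilde Z^\top G^{-1/2}-Y)\big\|_{\rm op}\le18\sigma.\tag{2.3}$$
*Moreover, there is a set $\Omega'\supseteq\Omega_0\cup\{0\}$ with $|\Omega'|\le\varepsilon/\gamma$ such that $\widehat V=P_{\Omega'}\widehat V$ and*
$$\|G^{-1/2}\widehat VG^{-1/2}-P_{\Omega'}Y\|_{\rm op}\le54\sigma\varepsilon^{1/2}.\tag{2.4}$$

A relative error bound passes to least squares without any condition number. Partition $G$ into $2\times2$ blocks, and put $A_{\rm ls}=G_{21}G_{11}^{-1}$ and $\Sigma_{\rm ls}=G_{22}-G_{21}G_{11}^{-1}G_{12}$. Define $A_0$ and $\Sigma_0$ from $\widehat G$ in the same way.

**Proposition 1.** *If $\|G^{-1/2}\widehat GG^{-1/2}-I\|_F\le\kappa\le1/2$, then*
$$\|\Sigma_{\rm ls}^{-1/2}(A_0-A_{\rm ls})G_{11}^{1/2}\|_F\le2\kappa,\qquad\|\Sigma_{\rm ls}^{-1/2}\Sigma_0\Sigma_{\rm ls}^{-1/2}-I\|_F\le2\kappa.$$

## 3. Robust vector autoregression

### 3.1. Models and examples

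We verify the conditions of Theorem 1 for the output of a state-space model started at zero.

**Assumption 4.** We have $Z_t=\sum_{j=0}^{t-1}\Psi_j\xi_{t-j}$, where the $\xi_t$ are independent standard Gaussian vectors and $\Psi_j=HF^jJ$. The matrix $F$ is $m\times m$, with $\rho(F)\le1+1/n$. Writing $\Gamma_k=\sum_{j<k}\Psi_j\Psi_j^\top$, we have $\Gamma_m\succ0$.

The matrices $F,H,J$ are unknown. The last condition implies $q\le m$.

**Example 1** (VAR(1) model). Under (1.1), the vector $Z_t=(X_{t-1}^\top,X_t^\top)^\top$ satisfies Assumption 4 whenever $\rho(A)\le1+1/n$, with $m=q=2d$, $H=I$ and
$$F=\begin{pmatrix}0&I\\0&A\end{pmatrix},\qquad J=\begin{pmatrix}0\\\Sigma^{1/2}\end{pmatrix}.$$
Here $A_{\rm ls}$ is the least squares estimator computed from the clean data.

**Example 2** (VAR($p$) model). Stacking $p+1$ consecutive observations gives $m=q=(p+1)d$. Cointegration, seasonal unit roots and any order of integration are allowed.

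**Example 3** (Hidden state). Suppose that we observe a linear function of a non-explosive hidden state, plus nondegenerate Gaussian noise. Appending the last $p+1$ observations to the state shows that their stack satisfies Assumption 4. Here $A_{\rm ls}$ is the clean least squares predictor based on $p$ lags.

In each example, $Z_t$ can be corrupted only at times in $S_p=\{t\le n:t-i\in S\text{ for some }0\le i\le p\}$.

### 3.2. Verification of Assumptions 1–3

Fix $\delta\in(0,1)$ and $0<\varepsilon\le\varepsilon_0$. Here $\varepsilon_0$ is a small universal constant, and $C_0$ below is a large one. Let $\ell$ be a known number such that
$$\ell\ge C_0\{m+1/\varepsilon+\log(n/\delta)\},\qquad n\ge\ell^{134},\tag{3.1}$$
and set $s=\ell^{60}$ and $\gamma=\ell^{-65}$. Such an $\ell$ exists once $n\ge C\{m+1/\varepsilon+\log(1/\delta)\}^{134}$. The exponents were chosen to keep the proofs short.

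**Lemma 1.** *Let $S$ be the random set of §1, let $p<m$, and assume (3.1). With probability at least $1-\delta$, we have $1_{S_p}\in\mathcal A\{(p+2)\varepsilon,\gamma\}$, and at most $2\varepsilon^2n$ pairs of consecutive times lie in $S$.*

**Proposition 2.** *Under Assumption 4 and (3.1), the following hold with probability at least $1-\delta$:*

*(a) $\Gamma_k/64\preceq G\preceq e^{\ell^2}\Gamma_m$, where $k=\lfloor n/\ell^6\rfloor$;*

*(b) $|G^{-1/2}Z_t|\le\ell^3$ for every $t$;*

*(c) Assumption 2 holds with $s=\ell^{60}$ and a universal constant $\sigma$;*

*(d) $\mathbb E_n\,aZZ^\top\preceq C\varepsilon\log(1/\varepsilon)\,G$ for every $a\in\mathcal A(\varepsilon,\gamma)$.*

Parts (b)–(d) are normalized by the random matrix $G$, which need not be close to its expectation. Suppose that we know a number $L_0$ with $e^{-L_0}I\preceq\Gamma_m\preceq e^{L_0}I$. Then (a) gives Assumption 3 with $L=L_0+\ell^2$. Since (3.1) implies $\gamma\le\varepsilon^2/(3rsq^2)$, Theorem 1 has the following consequence.

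**Theorem 2.** *Under Assumption 4 and (3.1), Algorithm 1 runs in time polynomial in $n$ and $L_0$. With probability at least $1-\delta$,*
$$\|G^{-1/2}\widehat GG^{-1/2}-I\|_F\lesssim\varepsilon^{1/2}$$
*simultaneously for all corrupted sequences that satisfy Assumption 1.*

**Remark 1.** In Examples 2 and 3, suppose that $(p+2)\varepsilon\le\varepsilon_0$. Lemma 1, Theorem 2 and Proposition 1 then recover the clean least squares fit to error $O\{(p\varepsilon)^{1/2}\}$.

### 3.3. A nearly optimal upper bound

For model (1.1), three further steps improve $\varepsilon^{1/2}$ to $\varepsilon\log(1/\varepsilon)$. Write $\mathcal A=\mathcal A(3\varepsilon,\gamma)$ and $\widetilde X_0=0$, and let $C_1$ be a large universal constant.

**Algorithm 2.**

*Step 1 (pilot fit).* Apply Algorithm 1 to the pairs of Example 1, with $3\varepsilon$ in place of $\varepsilon$. This gives $a$, $\widehat V$, $A_0$ and $\Sigma_0$. Put $\widetilde R_t=\widetilde X_t-A_0\widetilde X_{t-1}$.

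*Step 2 (innovation covariance).* For $i=0,\ldots,\lceil\log_2(1/\varepsilon)\rceil$, choose $b\in[0,1]^n$ with $\mathbb E_n(1-b)\le C_1\varepsilon$ minimizing
$$\|b^{1/2}(\Sigma_i^{-1/2}\widetilde R\widetilde R^\top\Sigma_i^{-1/2}-I)\|_{\rm op},$$
and put $\Sigma_{i+1}=\mathbb E_n(b\widetilde R\widetilde R^\top)/\mathbb E_nb$. Call the last iterate $\widehat\Sigma$.

*Step 3 (regressor Gram matrix).* Choose $a'\in\mathcal A$ minimizing $\|(1-a')^{1/2}\widehat\Sigma^{-1/2}\widetilde R\|_{\rm op}$. With $a'_0=a'_n$, put
$$\check G=\mathbb E_n\{(1-a_t)(1-a'_{t-1})\widetilde X_{t-1}\widetilde X_{t-1}^\top\}.$$

*Step 4 (correction).* Put $\Delta_t=\widetilde R_t\widetilde X_{t-1}^\top-(-A_0,I)\widehat V_t(I,0)^\top$. Choose $a''\in\mathcal A$ minimizing $\|(1-a'')^{1/2}\widehat\Sigma^{-1/2}\Delta\check G^{-1/2}\|_{\rm op}$, and return
$$\widehat A=A_0+\mathbb E_n\{(1-a'')\Delta\}\,\check G^{-1}.$$

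Let $G_X=\mathbb E_nX_{t-1}X_{t-1}^\top$ be the Gram matrix of the clean regressors. Our main result is as follows.

**Theorem 3.** *Consider model (1.1), contaminated as in §1. Suppose that $\rho(A)\le1+1/n$, $\varepsilon\le\varepsilon_0/3$, and (3.1) holds with $m=2d$. Let $L_1\geq1$ be a known upper bound on the logarithms of $\|A\|_2$, $\|\Sigma\|_2$ and $\|\Sigma^{-1}\|_2$. Then Algorithm 2 runs in time polynomial in $n$ and $L_1$. With probability at least $1-\delta$, whatever the adversary does,*
$$\|\Sigma^{-1/2}(\widehat A-A)G_X^{1/2}\|_F+\|\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I\|_F\lesssim\varepsilon\log(1/\varepsilon),\tag{3.2}$$
*and $G_X\succeq\frac1{64}\sum_{j=0}^{k-2}A^j\Sigma(A^j)^\top$, where $k=\lfloor n/\ell^6\rfloor$.*

**Remark 2.** The square of the first term in (3.2) is the prediction error $\mathbb E_n|\Sigma^{-1/2}(\widehat A-A)X_{t-1}|^2$. It is summed over all $d$ coordinates and averaged over the whole clean path, including the states that were never observed.

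**Remark 3.** If $\Sigma$ is a multiple of the identity, then $\|\widehat A-A\|_F\lesssim\varepsilon\log(1/\varepsilon)$ for every admissible $A$. If $A$ is also orthogonal, the bound improves to $\varepsilon\log(1/\varepsilon)\ell^3n^{-1/2}$. The estimator is then consistent as $n\to\infty$, even though $\varepsilon$ stays fixed.

**Remark 4.** The randomness of $S$ is used only through the two conclusions of Lemma 1. The adversary may therefore choose any set with those properties after seeing the trajectory.

## 4. Lower bounds

The next theorem shows that neither the rate in Theorem 3 nor the restriction on the outlying times can be improved without limit.

**Theorem 4.** *Consider model (1.1) with $d\ge2$ and $\Sigma=I$. Let $0<\varepsilon\le1/2$, and let $\widehat A$ be any estimator.*

*(i) In the contamination model of §1, for every $n$ there are a matrix $A$ with $\rho(A)=0$ and an adversary such that*
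$$\operatorname{pr}(\|\widehat A-A\|_2\ge c\varepsilon)\ge1/2.$$

*(ii) Suppose instead that the last $\lfloor\varepsilon n\rfloor$ observations are replaced by zero. If $C(d+1/\varepsilon)\le n\le e^{\varepsilon d/4}/6$, there is a matrix $A$ with $\rho(A)=1$ and $\|A\|_2\le3$ such that*
$$\operatorname{pr}\{\|(\widehat A-A)G_X^{1/2}\|_2>1/4\}\ge1/4.$$

When $\Sigma=I$, we have $G_X\succeq I/64$ on the event of Theorem 3. Part (i) therefore shows that (3.2) is optimal up to the factor $\log(1/\varepsilon)$. By part (ii), if the adversary chooses the times, no estimator attains (3.2) for small $\varepsilon$ with polynomially many observations, regardless of its running time.

## 5. Discussion

Unit roots do not prevent efficient, dimension-free robust estimation. Our sample size bound, however, establishes only that a polynomial number of observations suffices. It is far above the order $d^2/\varepsilon^2$ that is needed for independent data, and closing this gap is the most immediate question. We have also assumed Gaussian innovations and a zero initial state, and we have not treated strongly explosive systems. Finally, Theorem 4(ii) concerns the prediction norm. It remains open whether $\|\widehat A-A\|_F$ alone can be made small in polynomial time when the adversary chooses a constant fraction of the times.

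---

# Supplementary Material

The deterministic results are proved in §S1. Lemma 1 and Proposition 2 are proved in §S2, with the help of three auxiliary lemmas. Theorems 3 and 4 are proved in §S3 and §S4.

## S1. Proofs of Theorem 1 and Proposition 1

### S1.1. Proof of Theorem 1

Consider a call of the subroutine with $M\succeq G$. In the analysis of this call, write $z_t=M^{-1/2}Z_t$ and $Y_t=z_tz_t^\top$. This sequence is the image of the one in Assumption 2 under a linear contraction, so $\|Y-P_{\Omega_0}Y\|_{\rm op}\le\sigma$ still holds. Also $\|Y\|_{\rm op}\le n^{1/2}$, because $\mathbb E_n(z^\top Qz)^2\le\max_t|z_t|^2\,\mathbb E_n|Qz|^2\le n\|Q\|_F^2$.

Fix a pass, and let $\lambda=\|Y-V\|_{\rm op}$ at its start. Since $1_S$ is feasible,
$$\|Y'-V\|_{\rm op}\le\widehat\lambda\le\lambda.$$
By Parseval's identity, $\sum_j\|(Y'-V)^\#(j)\|_F^2\le q^2\widehat\lambda^2$. Each pass therefore adds at most $sq^2/\varepsilon$ frequencies. With $\Omega$ the updated set and $\Omega'=\Omega\cup\Omega_0$, we obtain $|\Omega'|\le3rsq^2/\varepsilon\le\varepsilon/\gamma$.

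The error $E=Y'-Y$ can be written as
$$E=-a1_{S^c}(Y-V)+1_S(Y'-V)-1_S(Y-V).\tag{S1}$$
For $\|Q\|_F=1$, put $x=P_{\Omega'}\langle Q,E\rangle$. Then $\|x\|_W^2\le|\Omega'|\mathbb E_nx^2$. By (2.1), both $\mathbb E_nax^2$ and $\mathbb E_n1_Sx^2$ are at most $2\varepsilon\mathbb E_nx^2$. Applying the Cauchy–Schwarz inequality to each term of (S1) gives
$$\mathbb E_nx^2=\mathbb E_nx\langle Q,E\rangle\le3\lambda(2\varepsilon\mathbb E_nx^2)^{1/2}.$$
Hence $\|P_{\Omega'}E\|_{\rm op}\le5\varepsilon^{1/2}\lambda$.

For $j\in\Omega_0\setminus\Omega$ we have $V^\#(j)=0$, and thus $\|Y'^\#(j)\|_F\le(\varepsilon/s)^{1/2}\lambda$. The new sequence $V^+=P_\Omega Y'$ therefore satisfies
$$\|V^+-P_{\Omega'}Y\|_{\rm op}=\|P_{\Omega'}E-P_{\Omega_0\setminus\Omega}Y'\|_{\rm op}\le6\varepsilon^{1/2}\lambda.\tag{S2}$$
It follows that $\|Y-V^+\|_{\rm op}\le\lambda/2+\sigma$, so $\lambda\le3\sigma$ at the start of the last pass. In that pass the right side of (S2) is at most $18\sigma\varepsilon^{1/2}$, and
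$$\|(1-a)^{1/2}(\widetilde Y-Y)\|_{\rm op}\le\widehat\lambda+\lambda\le6\sigma.\tag{S3}$$
Since $0\in\Omega'$, averaging the sequence in (S2) over time gives
$$\|M^{-1/2}(\widehat G-G)M^{-1/2}\|_F\le18\sigma\varepsilon^{1/2}\le1/4.\tag{S4}$$

By (S4), $G\preceq\widehat G+M/4\preceq G+M/2$. Thus $M\succeq G$ in every call, and in the final call $M\preceq2G+2^{-3L}e^{L}I\preceq3G$. Whitening by $G$ instead of $M$ multiplies the bounds (S2)–(S4) by at most three. This proves (2.2)–(2.4). ∎

### S1.2. Proof of Proposition 1

The matrix
$$T=\begin{pmatrix}G_{11}^{-1/2}&0\\-\Sigma_{\rm ls}^{-1/2}A_{\rm ls}&\Sigma_{\rm ls}^{-1/2}\end{pmatrix}$$
satisfies $TGT^\top=I$. Hence $T\widehat GT^\top=I+E$ with $\|E\|_F\le\kappa$. The two matrices to be bounded equal $E_{21}(I+E_{11})^{-1}$ and $E_{22}-E_{21}(I+E_{11})^{-1}E_{12}$. Their Frobenius norms are at most $2\kappa$ and $\kappa+2\kappa^2\le2\kappa$. ∎

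## S2. Proofs of Lemma 1 and Proposition 2

We assume (3.1) in §S2 and §S3. Each statement made *with high probability* fails with probability at most $Cne^{-c\ell}$, and we use $O(n)$ of them. For large $C_0$, they hold together with probability at least $1-\delta$.

We use two standard Gaussian facts.

**(G1)** A centred Gaussian vector $g$ of dimension at most $2m$, with covariance at most $5I$, satisfies $\operatorname{pr}(|g|^2>\ell)\le e^{-c\ell}$.

**(G2)** Let $g_t$ be identically distributed centred Gaussian vectors of dimension at most $m$, indexed by an interval of length between $n/2$ and $n$. Suppose that $g_t$ is a function of $\xi_{t-K+1},\ldots,\xi_t$, where $K\le n/\ell^2$. Then, with high probability, their sample second moment matrix lies between one half of and twice their covariance matrix.

For (G2), split the interval into residue classes modulo $K$. Each class is an independent sample of size at least $\ell^2/3$, to which Theorem 4.6.1 of Vershynin (2018) applies.

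### S2.1. Three auxiliary lemmas

The first lemma supplies a filter with small coefficients that turns $Z$ into a finite moving average. Filters of this kind for deterministic signals are due to Juditsky and Nemirovski (2015) and Harchaoui et al. (2018); see also Ostrovskii (2024). We give a direct construction, since we need a uniform bound on the unit circle and allow roots slightly outside it. Set $Z_t=0$ and $\xi_t=0$ for $t\le0$.

**Lemma S1.** *Under Assumption 4, for every integer $K$ with $\ell^3\le K<n$ there is a real polynomial $\phi(z)=\sum_{i=1}^K\phi_iz^i$ such that*
$$\sup_{|z|=1}|1-\phi(z)|\le2,\qquad\sum_i\phi_i^2\le\ell^3/K,$$
*and, with $\Theta_j=\Psi_j-\sum_{i=1}^j\phi_i\Psi_{j-i}$,*
$$\nu_t:=Z_t-\sum_{i=1}^K\phi_iZ_{t-i}=\sum_{j<K}\Theta_j\xi_{t-j}.$$

*Proof.* Let $\lambda_1,\ldots,\lambda_m$ be the eigenvalues of $F$. Put $b=\lfloor K/m\rfloor$ and $\varrho=n^{-2/b}$, and define
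$$1-\phi(z)=\prod_{j=1}^m\Big\{(1-\lambda_jz)\sum_{i<b}(\varrho\lambda_jz)^i\Big\}.$$
For $|z|=1$, the number $w=\lambda_jz$ satisfies $|w|\le1+1/n\le\varrho^{-1/2}$. Therefore
$$|1-\varrho w|^2-\varrho|1-w|^2=(1-\varrho)(1-\varrho|w|^2)\ge0.$$
Each factor equals $(1-w)\{1-(\varrho w)^b\}/(1-\varrho w)$, so its modulus is at most $\varrho^{-1/2}(1+1/n)\le n^{2/b}$. Consequently,
$$1+\sum_i\phi_i^2\le\sup_{|z|=1}|1-\phi(z)|^2\le n^{4m/b}\le1+\ell^3/K.$$
Finally, $1-\phi(z)$ is the product of $\det(I-zF)$ and a polynomial of degree at most $m(b-1)$. Hence $\{1-\phi(z)\}H(I-zF)^{-1}J$ is a matrix polynomial of degree at most $mb-1<K$. ∎

**Lemma S2.** *Under Assumption 4, if $\Gamma_m=I$, then $\|\Psi_j\|_2\le em(3n)^m$ for all $j\le n$.*

*Proof.* By Newton interpolation, the remainder of $z^j$ modulo the characteristic polynomial of $F$ is
$$\sum_{k<m}h_{j-k}(\lambda_1,\ldots,\lambda_{k+1})\prod_{i\le k}(z-\lambda_i).$$
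Here $h_{j-k}$ is the complete homogeneous symmetric polynomial, taken to be zero if $k>j$. It has $\binom jk\le n^k$ monomials, each of modulus at most $e$. The coefficients of the product have absolute sum at most $3^k$. By the Cayley–Hamilton theorem, $\Psi_j$ is thus a combination of $\Psi_0,\ldots,\Psi_{m-1}$ whose coefficients have absolute sum at most $em(3n)^m$. Each of these matrices has norm at most one. ∎

The third lemma permits a normalization that depends on the entire trajectory. It combines a martingale bound with a covering argument in which a crude upper bound on the process enters only through its logarithm, as in Simchowitz et al. (2018) and Zheng and Cheng (2021).

**Lemma S3.** *Let $1\le K\le n$, and let $t$ range over a subinterval of $\{1,\ldots,n\}$. Let $g_t$ be as in (G1) and a function of $\xi_{t-K+1},\ldots,\xi_t$. Let $f_t$ have dimension at most $m$ and be a function of $\xi_1,\ldots,\xi_{t-K}$.*

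*Let $\psi_t(g,y,\theta)$ be nonrandom functions, defined for $|y|\le2\ell^3$ and for $\theta$ in a subset of a Euclidean ball of radius $\ell$ and dimension at most $\ell^2$. Suppose that $|\psi_t|$ and the Lipschitz constant of $\psi_t$ in $(y,\theta)$ are at most $\beta(1+|g|)^4$. Put $\bar\psi_t(y,\theta)=E\psi_t(g_t,y,\theta)$.*

*Then the following holds with high probability. If $\max_t|f_t|\le e^{\ell^2}$, then*
$$\Big|\frac1n\sum_t\{\psi_t(g_t,Bf_t,\theta)-\bar\psi_t(Bf_t,\theta)\}\Big|\le\beta\ell^5(K/n)^{1/2}$$
*for all $\theta$ and all square matrices $B$ with $\|B\|_2\le8$ and $\max_t|Bf_t|\le2\ell^3$.*

*Proof.* Replace $Bf_t$ by its projection onto the ball of radius $2\ell^3$. This map is 1-Lipschitz and has no effect for the matrices in the statement. Next multiply $\psi_t$ by $1(|g|^2\le\ell)$. By (G1), this leaves all observed values unchanged with high probability, and it changes $\bar\psi_t$ by at most $\beta/n$. The modified functions and their Lipschitz constants are bounded by $16\beta\ell^2$.

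For fixed $(B,\theta)$, the summands in one residue class modulo $K$ are martingale differences, and there are at most $2n/K$ of them. By Azuma's inequality, their sum is at most $C\beta\ell^2(xn/K)^{1/2}$ in absolute value, except with probability $2e^{-x}$.

Take a net of the pairs $(B,\theta)$ with mesh $e^{-2\ell^2}$ and cardinality at most $e^{C\ell^4}$. Let $x$ be a large multiple of $\ell^4$, and take a union bound over the net and the $K$ classes. This bounds the average by $C\beta\ell^4(K/n)^{1/2}$ on the net. When $\max_t|f_t|\le e^{\ell^2}$, passing to an arbitrary pair costs at most $C\beta\ell^2e^{-\ell^2}\le\beta/n$. ∎

### S2.2. Proof of Lemma 1

The mean of $1_{S_p}(t)$ is at most $(p+1)\varepsilon$ and is constant for $t>p$. Each Fourier coefficient at a nonzero frequency therefore has mean of modulus at most $p/n$. Changing the membership of one time in $S$ changes any coefficient by at most $(p+1)/n$. By McDiarmid's inequality, with high probability every coefficient is within $2(p+1)(\ell/n)^{1/2}$ of its mean. The sum of these two errors is at most $\ell^2n^{-1/2}\le\gamma\le\varepsilon^2$. The same inequality bounds the fraction of consecutive pairs in $S$ by $\varepsilon^2+\gamma$. ∎

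### S2.3. Proof of Proposition 2

The claims are invariant under invertible linear maps of $Z$, so assume that $\Gamma_m=I$. By Lemma S2 and (G1), $\max_t|Z_t|^2\le e^{\ell^2}$ with high probability. This gives the upper bound in (a).

*Proof of (a) and (b).* Apply Lemma S1 with $K_1=\lfloor n/\ell^2\rfloor$, and let $\Gamma^\nu=\sum_{j<K_1}\Theta_j\Theta_j^\top$. The covariance of $\nu_t$ is at most $\Gamma^\nu$, with equality for $t\ge K_1$. The filter $1-\phi$ has norm at most two on square-summable sequences, so $\mathbb E_n\nu\nu^\top\preceq4G$. By (G2), $\mathbb E_n\nu\nu^\top\succeq\Gamma^\nu/4$. Hence $\Gamma^\nu\preceq16G$.

For $k=\lfloor n/\ell^6\rfloor$, we have $\sum_{i<k}|\phi_i|\le(k\ell^3/K_1)^{1/2}\le1/2$. Young's convolution inequality gives, for every $v$,
$$\Big(\sum_{j<k}|v^\top\Theta_j|^2\Big)^{1/2}\ge\frac12\Big(\sum_{j<k}|v^\top\Psi_j|^2\Big)^{1/2}.$$
Thus $\Gamma_k\preceq4\Gamma^\nu\preceq64G$, which completes (a).

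By (G1), $\nu_t\nu_t^\top\preceq\ell\,\Gamma^\nu$ for all $t$ with high probability. Writing $Z_t=\sum_i\phi_iZ_{t-i}+\nu_t$ and using the Cauchy–Schwarz inequality, we obtain
$$(v^\top Z_t)^2\le(2n\ell^3/K_1+32\ell)\,v^\top Gv\le\ell^6v^\top Gv.$$
This proves (b).

*Proof of (c).* From now on, $\phi$ and $\nu$ come from Lemma S1 with $K=\lfloor n/\ell^{26}\rfloor$. Put $z_t=G^{-1/2}Z_t$, and let $u$ be the cyclic convolution of $\phi$ with $z$. Then $u^\#(j)=\phi(e^{-2\pi ij/n})z^\#(j)$. The Cauchy–Schwarz inequality and Parseval's identity give
$$\|u\|_{\rm op}\le3,\qquad\|uu^\top\|_W\le\|u\|_W^2\le nq\sum_i\phi_i^2\le\ell^{30}/2.\tag{S5}$$
Let $\Omega_0$ consist of zero and all $j$ with $\|(uu^\top)^\#(j)\|_F>\ell^{-30}$. By (S5), $|\Omega_0|\le\ell^{60}$ and $\|(I-P_{\Omega_0})(uu^\top)\|_{\rm op}\le1$. It therefore suffices to find a matrix $\Xi$, not depending on $t$, such that
$$N_t=z_tz_t^\top-u_tu_t^\top-\Xi\quad\text{satisfies}\quad\|N\|_{\rm op}\lesssim1.$$

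For $t>K$, separate the recent innovations from the older ones by putting
$$x_t=\Gamma_K^{-1/2}\sum_{j<K}\Psi_j\xi_{t-j},\qquad w_t=\Gamma_K^{-1/2}\nu_t,\qquad f_t=\sum_{j\ge K}\Psi_j\xi_{t-j}.$$
The covariance of $x_t$ is $I$. That of $w_t$ is at most $4I$, by the uniform bound on $1-\phi$. Hence $g_t=(x_t,w_t)$ has covariance at most $5I$, and its law does not depend on $t$. With $\Lambda=G^{-1/2}\Gamma_K^{1/2}$ and $y_t=G^{-1/2}f_t$, we have
$$z_t=y_t+\Lambda x_t=u_t+\Lambda w_t\qquad(t>K).\tag{S6}$$
By (a), $\|\Lambda\|_2\le8$ and $\|G^{-1/2}\|_2\le8$. By Lemma S2, (b), (G1) and (G2), with high probability
$$\max_t|f_t|\le e^{\ell^2},\qquad\max_t|y_t|\le2\ell^3,\qquad\frac1n\sum_{t>K}y_ty_t^\top\preceq CI.$$

Put $\Pi_t=x_tw_t^\top+w_tx_t^\top-w_tw_t^\top$ and $\Xi=\Lambda E(\Pi_t)\Lambda^\top$. For symmetric $Q$ with $\|Q\|_F=1$, (S6) gives
$$\langle Q,N_t\rangle=2y_t^\top Q\Lambda w_t+\langle\Lambda^\top Q\Lambda,\Pi_t-E\Pi_t\rangle\qquad(t>K).$$
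Regard the square of the right side as $\psi(g_t,y_t,\theta)$, with $\theta=(Q,\Lambda)$. Lemma S3 applies with $B=G^{-1/2}$ and $\beta=\ell^7$, so its error term is at most $1/\ell$. The variance formulas for Gaussian linear and quadratic forms give $\bar\psi(y,\theta)\lesssim|Qy|^2+1$. Hence $n^{-1}\sum_{t>K}\langle Q,N_t\rangle^2\lesssim1$.

For $t\le K$, part (b) and $(\sum_i|\phi_i|)^2\le\ell^3$ give $\|N_t\|_F\le2\ell^9$. These times contribute at most $4\ell^{18}K/n\le1$. This proves (c).

*Proof of (d).* Let $|v|=1$, and let $\tau$ be a large multiple of $\log(1/\varepsilon)$. Gaussian tails and Lemma S3 give, uniformly in $v$,
$$\frac1n\sum_{t>K}\{(v^\top\Lambda w_t)^2-\tau\}_+\le\varepsilon+1/\ell\le2\varepsilon.$$
By (2.1) and (S5), $\mathbb E_na(v^\top u)^2\le9\varepsilon+\gamma\ell^{30}\le10\varepsilon$. The times $t\le K$ contribute at most $\ell^6K/n\le\varepsilon$ to $\mathbb E_na(v^\top z)^2$. Together with (S6), these bounds give $\mathbb E_na(v^\top z)^2\lesssim\varepsilon\tau$. ∎

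## S3. Proof of Theorem 3

In Example 1, the eigenvalues of $\Gamma_m$ lie between $e^{-CdL_1}$ and $e^{CdL_1}$. For the lower bound, use $\Gamma_m\succeq\Gamma_2$ and the fact that $\Gamma_2$ is the covariance of $(X_1,X_2)$. This gives the running time. We work on the events of Lemma 1 and of Proposition 2, the latter with $3\varepsilon$ in place of $\varepsilon$. The bound on $G_X$ is the leading block of Proposition 2(a).

The conclusions of Theorem 1 are invariant under linear changes of coordinates, and Steps 2–4 are equivariant. We may therefore assume that $\Sigma=I$, so that $\eta_t=\xi_t$. Each of Steps 2–4 uses a standard argument from robust mean estimation (Diakonikolas and Kane, 2023): if the clean points account for nearly all the weighted variance, the outliers can contribute little.

### S3.1. Preliminary bounds

Let $\tau$ be a large multiple of $\log(1/\varepsilon)$, and put
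$$h_t=G_X^{-1/2}X_{t-1},\quad\widetilde h_t=G_X^{-1/2}\widetilde X_{t-1},\quad D=(A-A_0)G_X^{1/2},\quad\mu_t=Dh_t.$$
The clean residual is $R_t=X_t-A_0X_{t-1}=\xi_t+\mu_t$. Outside $S_1$ we have $(\widetilde R_t,\widetilde h_t)=(R_t,h_t)$, and $1_{S_1}\in\mathcal A$. Also $\mathbb E_nhh^\top=I$. By Proposition 2,
$$|h_t|\le\ell^3,\qquad\|G_X^{-1/2}\|_2\le8,\qquad\mathbb E_n\,\alpha hh^\top\preceq C\varepsilon\tau I\quad(\alpha\in\mathcal A).\tag{S7}$$

Let $\Gamma_X$ be the leading block of $\Gamma_m$. We apply Lemma S3 with $K=1$, $g_t=\xi_t$, $f_t=\Gamma_X^{-1/2}X_{t-1}$ and $B=G_X^{-1/2}\Gamma_X^{1/2}$. Its conditions on $f_t$ and $B$ follow from Proposition 2(a) and (b). The parameter $\theta$ collects a unit vector $v$, a matrix $Q$ with $\|Q\|_F=1$, and $D$, which is allowed to range over the Frobenius unit ball. All functions used below admit $\beta=\ell^{10}$, so the error term is at most $\ell^{-52}$.

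Taking $\psi_t$ to be $\xi^\top Qy$ times a sine or cosine of $2\pi jt/n$, and then $\langle Q,\xi\xi^\top-I\rangle$, gives
$$\max_j\|(\xi h^\top)^\#(j)\|_F\le2\ell^{-52},\qquad\|\mathbb E_n\xi\xi^\top-I\|_F\le\ell^{-52}.\tag{S8}$$
Now $(A_{\rm ls}-A)G_X^{1/2}=\mathbb E_n\xi h^\top$ and $\Sigma_{\rm ls}=\mathbb E_n\xi\xi^\top-(\mathbb E_n\xi h^\top)(\mathbb E_n\xi h^\top)^\top$. Theorem 2 and Proposition 1 therefore yield
$$\mathbb E_n|\mu|^2=\|D\|_F^2\lesssim\varepsilon,\qquad\|\Sigma_0-I\|_F\lesssim\varepsilon^{1/2},\qquad\|\mathbb E_nRR^\top-I\|_2\lesssim\varepsilon.\tag{S9}$$
In particular, $\|D\|_F\le1$. Further applications of Lemma S3 give, uniformly in $Q$ and $v$,
$$|\mathbb E_n(\xi^\top Qh)^2-1|+|\mathbb E_n(\xi^\top Qh)(\mu^\top Qh)|\le\varepsilon,\tag{S10}$$
$$\mathbb E_n\{(\xi^\top Qh)^2-\tau|Qh|^2\}_++\mathbb E_n\{(v^\top\xi)^2-\tau\}_+\lesssim\varepsilon.\tag{S11}$$
By (S9) and (S11),
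$$\mathbb E_n\,\alpha(v^\top R)^2\lesssim\varepsilon\tau\qquad(\alpha\in\mathcal A).\tag{S12}$$

### S3.2. Analysis of Step 2

For symmetric $Q$ with $\|Q\|_F=1$, let $U_t=\langle Q,R_tR_t^\top-I\rangle$, and define $\widetilde U_t$ from $\widetilde R_t$ likewise. Put $\chi_t=\min\{1,(2-|\mu_t|)_+\}$. Then $\mathbb E_n(1-\chi)\le\mathbb E_n|\mu|^2\lesssim\varepsilon$.

For a fixed $\mu$ with $|\mu|\le2$, the variable $U=\langle Q,(\xi+\mu)(\xi+\mu)^\top-I\rangle$ satisfies
$$EU=\mu^\top Q\mu,\qquad EU^2=2+4|Q\mu|^2+(\mu^\top Q\mu)^2,\qquad E(U^2-\tau^2)_+\le\varepsilon.$$
The last bound holds because $U$ is subexponential with a universal constant. Lemma S3 now shows that $\mathbb E_n\chi U$, $\mathbb E_n\chi U^2-2$ and $\mathbb E_n\chi(U^2-\tau^2)_+$ are all $O(\varepsilon)$. If $0\le w\le\chi$ and $\mathbb E_n(1-w)\lesssim\varepsilon$, then $\mathbb E_n(\chi-w)U^2\lesssim\varepsilon\tau^2$. By the Cauchy–Schwarz inequality,
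$$|\mathbb E_nwU|\lesssim\varepsilon\tau,\qquad|\mathbb E_nwU^2-2|\lesssim\varepsilon\tau^2.\tag{S13}$$

Suppose that $\kappa_i=\|\Sigma_i-I\|_F\le1/10$. Replacing $\Sigma_i$ by $I$ changes the objective of Step 2 by a factor $1+O(\kappa_i)$ and an additive term $O(\kappa_i)$. The weights $\chi1_{S_1^c}$ are feasible when $C_1$ is large enough. By (S13), the minimizer $b$ thus satisfies, for every $Q$,
$$\mathbb E_nb\widetilde U^2\le2+C(\varepsilon\tau^2+\kappa_i).$$
Apply (S13) to $w=b\chi1_{S_1^c}$ and subtract, which gives $\mathbb E_n(b-w)\widetilde U^2\lesssim\varepsilon\tau^2+\kappa_i$. Since $\mathbb E_n(b-w)\lesssim\varepsilon$, we obtain $|\mathbb E_nb\widetilde U|\lesssim\varepsilon\tau+(\varepsilon\kappa_i)^{1/2}$. Hence
$$\kappa_{i+1}\le C\varepsilon\tau+\kappa_i/2.$$
By (S9) and induction, every $\kappa_i$ is at most $1/10$, and
$$\|\widehat\Sigma-I\|_F\lesssim\varepsilon\tau.\tag{S14}$$

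### S3.3. Analysis of Step 3

The weights $1_{S_1}$ are feasible. By (S9) and (S14), $\mathbb E_n(1-a')(v^\top\widetilde R)^2\le1+C\varepsilon\tau$ for all unit $v$. By (S9) and (S12), the times outside $S_1$ contribute at least $1-C\varepsilon\tau$. Therefore
$$\mathbb E_n(1-a')1_{S_1}(v^\top\widetilde R)^2\lesssim\varepsilon\tau.\tag{S15}$$

Put $w_t=(1-a_t)(1-a'_{t-1})$, and split $\mathbb E_nw(v^\top\widetilde h)^2$ into three parts.

If $t-1\notin S$, then $\widetilde h_t=h_t$. We have $1-w_t1(t-1\notin S)\le a_t+a'_{t-1}+1_{S_1}(t)$, which is a sum of three members of $\mathcal A$. By (S7), this part lies between $1-C\varepsilon\tau$ and $1$.

If $t-1\in S$ and $t-2\notin S$, then both $t$ and $t-1$ lie in $S_1$, and
$$\widetilde h_t=h_t+G_X^{-1/2}(\widetilde R_{t-1}-R_{t-1}).$$
This part is $O(\varepsilon\tau)$ by (S7), (S12) and (S15).

Finally, at most $2\varepsilon^2n$ times have both $t-1$ and $t-2$ in $S$. We can write $v^\top h_t=v_1^\top G^{-1/2}Z_t$ for a unit vector $v_1$, and the same identity holds for the corrupted data. By (2.3),
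$$\mathbb E_n(1-a)\{(v^\top\widetilde h)^2-(v^\top h)^2\}^2\lesssim1.$$
The Cauchy–Schwarz inequality and (S7) bound this part by $O(\varepsilon)+O(\varepsilon\tau)$.

Adding the three parts gives
$$\|G_X^{-1/2}\check GG_X^{-1/2}-I\|_2\lesssim\varepsilon\tau.\tag{S16}$$

### S3.4. Analysis of Step 4

Define
$$\bar V_t=(-A_0,I)\widehat V_t(I,0)^\top G_X^{-1/2},\qquad W=Rh^\top-\bar V,\qquad\widetilde W=\widetilde R\widetilde h^\top-\bar V=\Delta G_X^{-1/2}.$$
The definition of $A_0$ gives $\mathbb E_n\bar V=0$. By (S8), $\|\mathbb E_nW-D\|_F\le\varepsilon$.

By (S9) and $\mathbb E_nhh^\top=I$, both $R_t$ and $h_t$ are images of $G^{-1/2}Z_t$ under matrices of norm at most two. With $\Omega'$ as in Theorem 1, it follows from (2.4) and Proposition 2(b) and (c) that
$$\|\bar V-P_{\Omega'}(Rh^\top)\|_{\rm op}\lesssim\varepsilon^{1/2},\qquad\|\bar V\|_{\rm op}\lesssim\ell^3,\qquad\|(I-P_{\Omega'})(hh^\top)\|_{\rm op}\lesssim1.$$
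Since $|\Omega'|\le\ell^{65}$, (S8) gives $\|P_{\Omega'}(\xi h^\top)\|_{\rm op}\le\ell^{-19}$. Consequently, the sequence
$$W-\xi h^\top=\mu h^\top-\bar V=D(I-P_{\Omega'})(hh^\top)-P_{\Omega'}(\xi h^\top)+\{P_{\Omega'}(Rh^\top)-\bar V\}$$
has $\|\cdot\|_{\rm op}$ norm $O(\varepsilon^{1/2})$. Moreover, $\bar V=P_{\Omega'}\bar V$, so $|\mathbb E_n(\xi^\top Qh)\langle Q,\bar V\rangle|\lesssim\ell^{-16}$. Combining these facts with (S7), (S10) and (S11), we obtain, for all $\|Q\|_F=1$,
$$|\mathbb E_n\langle Q,W\rangle^2-1|\lesssim\varepsilon,\qquad\mathbb E_n\,\alpha\langle Q,W\rangle^2\lesssim\varepsilon\tau^2\quad(\alpha\in\mathcal A).\tag{S17}$$

The weights $1_{S_1}$ are again feasible. By (S14), (S16) and (S17), $\mathbb E_n(1-a'')\langle Q,\widetilde W\rangle^2\le1+C\varepsilon\tau$. Put $w=(1-a'')1_{S_1^c}$, so that $1-w\le a''+1_{S_1}$. Then (S17) gives
$$\mathbb E_n(1-w)\langle Q,W\rangle^2\lesssim\varepsilon\tau^2,\qquad\mathbb E_n(1-a'')1_{S_1}\langle Q,\widetilde W\rangle^2\lesssim\varepsilon\tau^2,$$
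where the second bound follows by subtraction. Both weight sequences have mean $O(\varepsilon)$. By the Cauchy–Schwarz inequality, the matrix
$$\mathbb E_n(1-a'')\widetilde W-\mathbb E_nW=\mathbb E_n(1-a'')1_{S_1}\widetilde W-\mathbb E_n(1-w)W$$
has Frobenius norm $O(\varepsilon\tau)$. Thus $\|\mathbb E_n(1-a'')\widetilde W-D\|_F\lesssim\varepsilon\tau$. Finally,
$$(\widehat A-A)G_X^{1/2}=-D+\{\mathbb E_n(1-a'')\widetilde W\}\,G_X^{1/2}\check G^{-1}G_X^{1/2},$$
which has Frobenius norm $O(\varepsilon\tau)$ by (S16). Together with (S14), this proves (3.2). ∎

## S4. Proof of Theorem 4

### S4.1. Proof of part (i)

We make two contaminated laws coincide, as is usual for Huber's model (Chen et al., 2018). Let $A_\pm=\pm\theta e_2e_1^\top$, where $\theta=c\varepsilon$ and $e_1,e_2$ are standard basis vectors. The pairs $(X_{t-1,1},X_{t,2})$, $2\le t\le n$, are independent with density $p_\pm(y,z)=\varphi(y)\varphi(z\mp\theta y)$, where $\varphi$ is the standard normal density. The remaining entries of the trajectory are independent of these pairs and have the same law under both signs. The marginal densities $p_1(y)$ and $p_2(z)$ also do not depend on the sign.

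Let $1-(1-\varepsilon')^2=\varepsilon$, so that $\varepsilon'\ge\varepsilon/2$. Using extra randomness, the adversary can represent $S$ as the union of two independent random sets, each containing every time independently with probability $\varepsilon'$. It alters first coordinates only on the first set, and second coordinates only on the second. The entries of the pairs are then exposed independently, each with probability $\varepsilon'$.

If only $z$ is exposed, the adversary redraws it from a density $k_\pm(z\mid y)$. If only $y$ is exposed, it redraws it from $k'_\pm(y\mid z)$. If both are exposed, it sets both to zero. The observed laws coincide provided that
$$p_1(k_--k_+)=\frac{1-\varepsilon'}{\varepsilon'}(p_+-p_-)1(|z|>|y|),\qquad p_2(k'_--k'_+)=\frac{1-\varepsilon'}{\varepsilon'}(p_+-p_-)1(|z|\le|y|).$$
A function is a difference of two probability densities if its integral is zero and its $L_1$ norm is at most two. The required integrals vanish, since $p_+-p_-$ is odd in each variable.

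To bound the $L_1$ norms, note that when one variable equals $x$, the other is conditionally $N(\pm\mu,\varsigma^2)$, with $|\mu|\le\theta|x|$ and $1/2\le\varsigma^2\le1$. The $L_1$ distance between these two densities outside $[-|x|,|x|]$ is
$$2\operatorname{pr}\{|x|-|\mu|<N(0,\varsigma^2)<|x|+|\mu|\}\le C\theta|x|\varphi(x/2)\le C\theta.$$
The kernels therefore exist when $c$ is small. Since $\|A_+-A_-\|_2=2\theta$, under one of the two signs the error is at least $\theta$ with probability at least $1/2$. ∎

### S4.2. Proof of part (ii)

Let $J_0$ be the upper Jordan block of size $d-1$ with eigenvalue one, and put
$$A(\theta)=\begin{pmatrix}J_0&0\\\theta e_1^\top&0\end{pmatrix},\qquad n'=n-\lfloor\varepsilon n\rfloor.$$
The first coordinate $y_t$ is centred Gaussian with variance $v_t=\sum_{j<t}\sum_{i\le d-2}\binom ji^2$. Since $n\ge C(d+1/\varepsilon)$,
$$\Big(\frac{v_{n'-1}}{v_{n-1}}\Big)^{1/2}\le(nd)^{1/2}\binom{n'-2}{d-2}\Big/\binom{n-2}{d-2}\le n(1-\varepsilon/2)^{d-2}\le2ne^{-\varepsilon d/2}.$$

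Take $\theta=(4nv_{n'-1})^{-1/2}$. The Kullback–Leibler divergence between the laws of $(X_1,\ldots,X_{n'})$ under $A(\theta)$ and $A(0)$ is $\theta^2\sum_{t\le n'}v_{t-1}/2\le1/8$. By Pinsker's inequality, the two trajectories can be coupled to agree up to time $n'$ with probability at least $3/4$. Continue them with common innovations, and give the estimator the same internal randomness under both.

Two further events each have probability at least $7/8$. The first is $\theta|y_{n-1}|>n^{1/2}$, whose complement has probability at most
$$2n(v_{n'-1}/v_{n-1})^{1/2}\le4n^2e^{-\varepsilon d/2}\le1/9.$$
The second is that, under $A(0)$, the vector $(X_{t,d})_{t<n}$ has squared distance at least $n/2$ from the span of the other $d-1$ coordinate sequences. This squared distance is chi-squared with $n-d$ degrees of freedom.

All three events hold with probability at least $1/2$, and on them the two data sets give the same $\widehat A$. Suppose that both losses are at most $1/4$ there, and write $b=\widehat A_{dd}$. The loss under $A(0)$ gives $b^2/2\le1/16$, so $|b|\le1/2$. Under either model, the last coordinate of $(\widehat A-A)X_t$ has modulus at most $n^{1/2}/4$ for all $t<n$. The two trajectories differ only in their last coordinates, and there by $0$ or $\theta y_{t-1}$. Subtracting the two errors yields
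$$\theta|y_t|\le n^{1/2}/2+\theta|y_{t-1}|/2\qquad(1\le t<n).$$
Since $y_0=0$, this forces $\theta|y_{n-1}|\le n^{1/2}$, a contradiction. Hence the loss exceeds $1/4$ with probability at least $1/4$ under one of the two models. ∎
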